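# A short proof of the Ebeling–Takahashi theorem on Gabrielov numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebeling and Takahashi showed that the Gabrielov numbers of a cusp singularity with a diagonal symmetry group $G\subset \mathrm{SL}(3,\mathbb C)$ are the arm lengths of a star-shaped Coxeter–Dynkin diagram. We give a short proof. A general position argument replaces the McKay correspondence and the Jacobian ring, and one choice of orthogonal coordinates replaces the intersection computations.

## 1. The theorem

Let $p_1,p_2,p_3$ be positive integers with $\sum 1/p_i<1$; they are called $\gamma_i'$ in [ET]. Let
$$f=x_1^{p_1}+x_2^{p_2}+x_3^{p_3}-cx_1x_2x_3,\qquad c\gg0 .$$
Its Milnor fibre is $V=f^{-1}(\eta)\cap B$, where $B$ is a small open ball about $0$ and $\eta>0$ is sufficiently small.

Let $G\subset\mathrm{SL}(3,\mathbb C)$ be a finite diagonal group preserving $f$. Put $\mathbf e(t)=e^{2\pi\sqrt{-1}\,t}$ and write the diagonal entries of $g\in G$ as $\mathbf e(a_i/p_i)$, with $0\le a_i<p_i$. The *age* of $g$ is $\sum a_i/p_i$. Let $j_G$ be the number of elements of age $1$ with all $a_i\neq0$. Let $K_i\subset G$ be the subgroup fixing $x_i$, and put
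$$n_i=|K_i|,\qquad \gamma_i=p_i/|G/K_i| .$$

Let $h\colon Y\to B/G$ be the restriction of a crepant resolution of $\mathbb C^3/G$. Put $W=V/G$ and $Z=h^{-1}(W)$, and let $\iota\colon Z\to Y$ be the inclusion. Homology has rational coefficients unless stated otherwise.

Three known facts are needed to state the theorem. Apart from textbook topology, the proof uses nothing else.

**(A) Gabrielov's basis** ([Ga]; see also [GH, Example 2.3 and §3]). The lattice $H_2(V;\mathbb Z)$ has a distinguished basis of vanishing cycles
$$\delta^1_1,\dots,\delta^1_{p_1-1},\quad \delta^2_1,\dots,\delta^2_{p_2-1},\quad \delta^3_1,\dots,\delta^3_{p_3-1},\quad \delta_1,\ \delta_\mu .$$
All have square $-2$, and the other nonzero products are
$$\delta^i_j\cdot\delta^i_{j+1}=\delta_1\cdot\delta^i_1=\delta_\mu\cdot\delta^i_1=1,\qquad \delta_1\cdot\delta_\mu=-2 .$$
The monodromy $M$ is the product of the reflections $x\mapsto x+(x\cdot\delta)\delta$ in the listed order. Fix any such basis and put $\delta_0=\delta_\mu-\delta_1$. Arms of equal length are matched with the coordinate axes as in Lemma 1 below.

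**(B) The resolution away from the origin.** The map $h$ is an isomorphism off the image of the coordinate axes. Along the punctured $i$-th axis it is locally the product of a disc with the minimal resolution of the $A_{n_i-1}$ singularity $\mathbb C^2/K_i$. (This is clear for toric resolutions. The others differ from these by flops [Ko] of curves over the origin.)

The fibre $V$ meets the $i$-th axis transversally in $p_i$ points, which give $\gamma_i$ points of $W$. Over the $j$-th of them, $Z$ contains a chain of $(-2)$-curves $E^i_{j,1},\dots,E^i_{j,n_i-1}$. The two coordinate planes through the axis distinguish the ends of these chains, and we number all the chains from the same end.

**(C) $H_3(Y)=0$.** Indeed, $Y$ has no odd cohomology [IR, §1 and 4.1]. This is used only to identify $H_3(Y,Z)$ with $\ker\iota_*\subset H_2(Z)$.

We now recall the classes defined in [ET]. Write $\bar a\in H_2(W)$ for the image of $a\in H_2(V)$. Let $h^!\colon H_2(W)\to H_2(Z)$ be Poincaré dual to the pull-back on $H^2_c$. Put
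$$\lambda^i_{j,0}=\frac1{n_i}\sum_{k=1}^{n_i-1}(n_i-k)E^i_{j,k},$$
and for $1\le k<n_i$ let $\lambda^i_{j,k}$ be the reflection of $\lambda^i_{j,k-1}$ in $E^i_{j,k}$. Define
$$\widehat\delta_0=\tfrac1{|G|}h^!\bar\delta_0,\qquad \widehat\delta_1=h^!\bar\delta_1,\qquad \widehat\delta^i_{j,k}=\tfrac1{n_i}h^!\bar\delta^i_j+\lambda^i_{j,k}-\lambda^i_{j+1,k},$$
$$\widehat{\mathcal B}=\{\widehat\delta_1\}\cup\{\widehat\delta^i_{j,k} : 1\le i\le3,\ 1\le j<\gamma_i,\ 0\le k<n_i\}.$$

**Theorem** ([ET, Theorem 12]). *The set $\widehat{\mathcal B}\cup\{\widehat\delta_0\}$ lies in $H_3(Y,Z)\subset H_2(Z)$. The class $\widehat\delta_0$ is a nonzero element of the radical, and $\widehat{\mathcal B}$ represents a basis of $H_3(Y,Z)/\langle\widehat\delta_0\rangle$. Its intersection numbers are*
$$\widehat\delta_1^{\,2}=2j_G-2,\qquad(\widehat\delta^i_{j,k})^2=-2,\qquad \widehat\delta_1\cdot\widehat\delta^i_{1,k}=\widehat\delta^i_{j,k}\cdot\widehat\delta^i_{j+1,k}=1,$$
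*and zero otherwise. Thus its diagram is a star with centre $\widehat\delta_1$ and, for each $i$, $n_i$ arms of $\gamma_i-1$ further vertices.*

### Previous work and what is new

The only proof I know of is the original one. The result is surveyed in [E], and its construction is reused in [ET2]. The theorem is not new. The proof given here differs from the original in three ways.

1. **No Betti numbers are computed.** In [ET, Proposition 2 to Corollary 5], $H^2(Y)$ and $H^2_c(Y)$ are found by the McKay correspondence, and $\dim H_2(W)$ is found from the Jacobian ring. These give the image of $\iota_*$ and the dimension of its kernel. Here the kernel is found directly, because a $3$-chain in $B$ can be moved off the axes (Lemma 2).

2. **$G$ acts by permuting an orthogonal basis.** In [ET, Lemma 7], the action is obtained by returning to Gabrielov's construction and solving a linear system. Here only the statement (A) is used. On each arm, $g$ acts as a power of the monodromy (Lemma 1).

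3. **The diagram is read off from one formula.** In [ET, Lemmas 8, 9, 11] there are three computations: an intersection matrix on $W$, an induction in the Weyl group, and a case analysis on $Z$. Formula (3) below replaces all three. It also gives the basis property.

The coordinates (1) are the classical ones for the plane blown up at points on three lines; compare [Lo]. The spheres in Lemma 1 also appear, in the singular fibres of a torus fibration, in [KKMM, §3.1].

## 2. The action of $G$

Let $\Lambda$ be the lattice with orthogonal basis $\ell$ and $e^i_j$ ($i=1,2,3$, $j\in\mathbb Z/p_i$), where $\ell^2=1$ and $(e^i_j)^2=-1$. By (A), the assignment
$$\delta_1,\ \delta_\mu\mapsto \ell-e^1_1-e^2_1-e^3_1,\qquad \delta^i_j\mapsto e^i_j-e^i_{j+1}\tag{1}$$
embeds $L=H_2(V;\mathbb Z)/\mathbb Z\delta_0$ isometrically in $\Lambda$.

Let $R_i$ be the rational span of the $i$-th arm, that is, the combinations of the $e^i_j$ with coefficient sum zero. There is an orthogonal decomposition
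$$L_{\mathbb Q}=\mathbb Qu\oplus R_1\oplus R_2\oplus R_3,\qquad u=\ell-\sum_{i,j}\frac{e^i_j}{p_i},\qquad u^2=1-\sum_i\frac1{p_i}>0 .$$
So $L$ is nondegenerate and $\delta_0$ generates the radical. Hence $G$ and $M$ act on $L$. They commute, because $G$ preserves $f$.

On $L$ the reflections in $\delta_1$ and $\delta_\mu$ cancel, and the reflection in $\delta^i_j$ swaps $e^i_j$ and $e^i_{j+1}$. Therefore $M$ acts by $\ell\mapsto\ell$, $e^i_j\mapsto e^i_{j+1}$.

**Lemma 1.** *After renumbering arms of equal length, every $g\in G$ acts on $L$ by the permutation $\sigma_g\colon\ell\mapsto\ell,\ e^i_j\mapsto e^i_{j+a_i}$. Moreover $g\delta_0=\delta_0$.*

*Proof. Step 1: a sphere on which $g$ acts as $M^{a_1}$.* Choose weights $w_1=1/p_1$, $w_2>1/p_2$, $w_3>1/p_3$ with sum $1$. The part of $f$ of lowest weight is $f_0=x_1^{p_1}-cx_1x_2x_3$. Its fibre
$$f_0^{-1}(1)=\{x_2x_3=(x_1^{p_1}-1)/(cx_1)\}$$
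has monodromy $m=\mathrm{diag}(\mathbf e(w_1),\mathbf e(w_2),\mathbf e(w_3))$.

Over each $x_1\ne0$ this fibre contains a circle $|x_2|=|x_3|$, which shrinks to a point when $x_1^{p_1}=1$. Over the arc of the unit circle from $1$ to $\mathbf e(1/p_1)$, these circles sweep out the usual vanishing sphere $S$, with $S^2=-2$. The matrices $m^{p_1}$ and $gm^{-a_1}$ have the form $\mathrm{diag}(1,t,t^{-1})$ with $|t|=1$, so they only rotate $S$.

The sum of the $p_1$ spheres $m^jS$ is homologous to the torus over $|x_1|=2$, so it is orthogonal to each of them. Of the other spheres, only $m^{\pm1}S$ meet $S$. Hence $S\cdot m^{\pm1}S>0$.

Now transport $S$ to $V$. As $\eta\to0$, the polynomial $f_\eta=\eta^{-1}f(\eta^{w_1}x_1,\eta^{w_2}x_2,\eta^{w_3}x_3)$ tends to $f_0$, which has no critical points on $|f_0|=1$. So for small $\eta$, nearest-point projection embeds the part of $f_0^{-1}(\tau)$ inside a fixed large ball into $f_\eta^{-1}(\tau)$, for all $|\tau|=1$. These embeddings preserve orientation, are $G$-equivariant, and are continuous in $\tau$. Undoing the scaling turns $S$ into a sphere in $V$, whose class $s\in L$ satisfies
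$$gs=M^{a_1}s,\qquad M^{p_1}s=s,\qquad s^2=-2,\qquad s\cdot Ms>0,\qquad \Big(\sum_{j=0}^{p_1-1}M^js\Big)^2=0 .$$
Its $M$-orbit has exactly $p_1$ elements, since $s\cdot M^js\ge0$ for $0<j<p_1$.

*Step 2: the orbit spans an arm.* The sum $\sum_jM^js$ is $M$-invariant, so it is a multiple of $u$. It has square zero, so it vanishes. Hence $s\in R_1\oplus R_2\oplus R_3$. Being integral of square $-2$, it equals $e^i_a-e^i_b$ for some $i,a,b$, and $s\cdot Ms>0$ forces $b=a\pm1$. So the orbit of $s$ spans $R_i$ and has $p_i$ elements. Thus $p_i=p_1$, and $g=M^{a_1}$ on $R_i$.

Repeat this for the other two axes. On the spheres belonging to one axis, $|x_k|^{p_k}/\eta$ tends to $1$ for that coordinate and to $0$ for the other two. So the three families of spheres are disjoint, and they span different arms. After renumbering, $g=M^{a_i}=\sigma_g$ on $R_i$ for each $i$.

*Step 3: $u$ and $\delta_0$ are fixed.* Since $g$ preserves the $R_i$, we have $gu=\pm u$. The minus sign would give $2u=\sigma_g\delta_1-g\delta_1\in\Lambda$, which is false because some $p_i>2$. So $g=\sigma_g$ on $L$.

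Finally, every lift $\tilde u\in H_2(V)$ of $u$ satisfies $M\tilde u-\tilde u=(u^2)\,\delta_0$, by the product formula in (A). As $g\tilde u$ is another lift, $g\delta_0=\delta_0$. ∎

## 3. The kernel of $\iota_*$

By transfer, the map $a\mapsto\bar a$ identifies $H_2(W)$ with the $G$-coinvariants of $H_2(V)$. Let $\mathcal E\subset H_2(Z)$ be the span of the curves $E^i_{j,k}$. They form a basis of $\mathcal E$, since their intersection matrix is negative definite.

**Lemma 2.** *The map $h^!$ is injective, $H_2(Z)$ is the orthogonal direct sum of $h^!H_2(W)$ and $\mathcal E$, and*
$$h^!\bar a\cdot h^!\bar b=\sum_{g\in G}a\cdot gb .$$
*The kernel of $\iota_*$ is spanned by $h^!H_2(W)$ and the differences $E^i_{j,k}-E^i_{j+1,k}$.*

*Proof.* Let $B^\circ$ be the complement of the axes in $B$. The group $G$ acts freely on it. By (B), the quotient map lifts to a map $\varphi\colon B^\circ\to Y$, which is a $G$-covering of its open image.

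Represent $a\in H_2(V)$ by a cycle $\alpha$ missing the finitely many points of $V$ on the axes. Then $\varphi(\alpha)$ represents $h^!\bar a$, because $h$ is an isomorphism over $B^\circ/G$. This gives the product formula, the orthogonality to $\mathcal E$, and $h_*h^!=\mathrm{id}$. Since $W$ is obtained from $Z$ by collapsing the chains to points, the kernel of $h_*\colon H_2(Z)\to H_2(W)$ is $\mathcal E$. The decomposition follows.

The cycle $\alpha$ bounds a $3$-chain in the ball $B$. Since $3+2<6$, this chain can be chosen to miss the axes. Its image under $\varphi$ has boundary $\varphi(\alpha)$, so $\iota_*h^!\bar a=0$.

It remains to find the kernel on $\mathcal E$. For fixed $i$ and $k$, the curves $E^i_{j,k}$ are fibres of one $\mathbb P^1$-bundle over a punctured disc, so they are homologous in $Y$. Let $D^i_k\subset Y$ be the divisor obtained as the closure of this bundle. By (B), the matrix $(D^i_k\cdot E^{i'}_{1,k'})$ is minus the Cartan matrix of $\bigoplus_i A_{n_i-1}$. It is invertible, so the classes $\iota_*E^i_{1,k}$ are linearly independent. Hence the differences span the kernel on $\mathcal E$. ∎

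## 4. Proof of the theorem

Lemma 2 shows that $\widehat{\mathcal B}\cup\{\widehat\delta_0\}\subset\ker\iota_*=H_3(Y,Z)$. Also $\widehat\delta_0\ne0$, because $\delta_0$ is $G$-invariant and $h^!$ is injective.

**Coordinates on $H_2(Z)$.** Let $\widehat\Lambda$ be the rational vector space with orthogonal basis $\hat\ell$ and $e^i_{j,k}$ ($j\in\mathbb Z/\gamma_i$, $0\le k<n_i$), where $\hat\ell^{\,2}=|G|$ and $(e^i_{j,k})^2=-1$. Define $q\colon\Lambda_{\mathbb Q}\to\widehat\Lambda$ by
$$q(\ell)=\hat\ell,\qquad q(e^i_j)=\sum_k e^i_{j,k}.$$
As $g$ runs through $G$, the number $a_i$ runs $n_i$ times through the multiples of $\gamma_i$ in $\mathbb Z/p_i$. Checking on basis vectors, we get
$$q\sigma_g=q,\qquad q(a)\cdot q(b)=\sum_{g\in G}a\cdot\sigma_g b .\tag{2}$$
Apply $q$ to $H_2(V)$ through (1). By (2) and Lemmas 1 and 2, the formulas
$$\psi(h^!\bar a)=q(a),\qquad \psi(E^i_{j,k})=e^i_{j,k-1}-e^i_{j,k}$$
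define a linear map $\psi\colon H_2(Z)\to\widehat\Lambda$ that preserves intersection numbers.

Its kernel is $\mathbb Q\widehat\delta_0$. Indeed, $\psi(\widehat\delta_0)=0$. Conversely, an element of the kernel is orthogonal to $\mathcal E$, so it has the form $h^!\bar a$ with $q(a)=0$. By (2), $\sum_g ga$ vanishes modulo $\delta_0$, so $\bar a\in\mathbb Q\bar\delta_0$. In particular, $\widehat\delta_0$ lies in the radical.

**The classes in these coordinates.** We have
$$\psi(\lambda^i_{j,k})=e^i_{j,k}-\tfrac1{n_i}q(e^i_j).$$
For $k=0$ this follows by collecting terms. The general case follows because the reflection in $e^i_{j,k-1}-e^i_{j,k}$ swaps those two vectors. Substituting into the definitions gives
$$\boxed{\ \psi(\widehat\delta_1)=\hat\ell-\sum_{i,k}e^i_{1,k},\qquad \psi(\widehat\delta^i_{j,k})=e^i_{j,k}-e^i_{j+1,k}.\ }\tag{3}$$
This is (1) again, with one arm for each pair $(i,k)$.

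**The basis.** The vectors (3) are a basis of
$$N=\Big\{t\hat\ell-\sum_{i,j,k} y^i_{j,k}e^i_{j,k}\ :\ \sum_j y^i_{j,k}=t\ \text{ for all } i,k\Big\}.$$
The map $\psi$ sends the generators of $\ker\iota_*$ listed in Lemma 2 into $N$. So it induces an injection $H_3(Y,Z)/\langle\widehat\delta_0\rangle\to N$ taking $\widehat{\mathcal B}$ to a basis. Hence this injection is an isomorphism, and $\widehat{\mathcal B}$ represents a basis.

**The diagram.** The intersection numbers involving the arms are visible in (3), and
$$\widehat\delta_1^{\,2}=|G|-n_1-n_2-n_3 .$$
The subgroups $K_i$ meet pairwise in the identity, so $|G|-n_1-n_2-n_3+2$ elements of $G$ have all $a_i\ne0$. These have age $1$ or $2$, and inversion exchanges the two ages. Their number is therefore $2j_G$, which gives $\widehat\delta_1^{\,2}=2j_G-2$. ∎

**Remark on the choice of basis.** In [ET], Gabrielov's basis is written as a set and is specified by reference to his construction. We record its order in (A) because the unordered diagram alone does not suffice. For example, take all $p_i=6$ and let $G$ be the scalar group of order $3$. Reflecting the whole basis in $\delta_1$ preserves the diagram, but replaces $\widehat\delta^i_{1,0}$ by $\widehat\delta^i_{1,0}+\widehat\delta_1$, which has square $0$. Modulo $\delta_0$, the action in Lemma 1 is exactly the one stated in [ET, Lemma 7]. Sections 3 and 4 apply unchanged to any basis with Gabrielov's diagram and that action.

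## References

[E] W. Ebeling, *Homological mirror symmetry for singularities*, arXiv:1601.06027.

[ET] W. Ebeling and A. Takahashi, *A geometric definition of Gabrielov numbers*, arXiv:1305.6268.

[ET2] W. Ebeling and A. Takahashi, *Lattices for Landau–Ginzburg orbifolds*, arXiv:1809.06566.

[Ga] A. M. Gabrielov, *Dynkin diagrams of unimodal singularities*, Funktsional. Anal. i Prilozhen. 8:3 (1974), 1–6.

[GH] F. Gauss and C. Hertling, *$\mu$-constant monodromy groups and Torelli results for marked singularities, for the unimodal and some bimodal singularities*, arXiv:1511.08660.

[IR] Y. Ito and M. Reid, *The McKay correspondence for finite subgroups of $\mathrm{SL}(3,\mathbb C)$*, arXiv:alg-geom/9411010.

[KKMM] N. Kasuya, H. Kodama, Y. Mitsumatsu and A. Mori, *Lefschetz fibrations on the Milnor fibers of cusp and simple elliptic singularities*, arXiv:2111.00749.

[Ko] J. Kollár, *Flops*, Nagoya Math. J. 113 (1989), 15–36.

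[Lo] E. Looijenga, *Rational surfaces with an anti-canonical cycle*, Ann. of Math. 114 (1981), 267–322.
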